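\documentclass[12pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Fourth-order regularity of generalized hexagons of order $(s,s^3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every generalized hexagon attaining the Haemers--Roos bound satisfies an exact quartic identity. As a consequence, the points opposite any point form an orthogonal array of strength four. The identity also shows that the Norton algebra of the hexagon obeys a trace relation generalizing that of the Albert algebra. It yields a canonical space of skew operators whose dimension is the degree of a cuspidal unipotent character of ${}^3D_4(s)$. No automorphisms are assumed, and $s$ need not be a prime power.
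\end{abstract}

\section{Introduction}\label{intro}

Koolen and Bang \cite{KB} showed that, for $c_2\geq2$ and diameter at least $3$, all but finitely many distance-regular graphs with a given lower bound on the smallest eigenvalue are geometric. For the bound $-3$, the non-geometric graphs of diameter at least $3$ were listed by Koolen, Yu, Liang, Choi and Markowsky \cite{KYLCM}, who single out the geometric graphs with $c_2=1$ as the difficult remaining class. That class contains the point graphs of the generalized hexagons.

If each point of a thick generalized hexagon lies on $s+1$ lines, then the point graph has smallest eigenvalue $-(s+1)$. By the inequality of Haemers and Roos \cite{HR}, each line then has at most $s^3+1$ points. So the largest possible valency for this eigenvalue belongs to the duals of the hexagons of order $(s,s^3)$. Hexagons of order $(s,s^3)$ are called \emph{extremal}.

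The only known extremal hexagons are the dual twisted triality hexagons, associated with the groups ${}^3D_4(s)$, and a long-standing question asks whether there are others. Cohen and Tits \cite{CT} proved uniqueness for $s=2$, the case corresponding to the eigenvalue $-3$. That hexagon lives in the octonion projective plane \cite{Cohen}, and its points determine the Albert algebra (see \cite{Hohn} for a recent account). For general $s$, equality in the Haemers--Roos bound is known to force regularity for certain triples of points \cite{Haemers,DB}, and to make the point graph $Q$-polynomial \cite{BCN}. Ronan \cite{Ronan} characterized the known examples by an additional regularity condition.

In this paper we show that extremality alone controls quadruples of points, and that part of the Albert algebra structure survives for every $s$. Let $X$ be the point set of an extremal hexagon and $A$ the adjacency matrix of its point graph. Let $V$ be the space of real functions on $X$ that sum to zero on every line. It has dimension $m=s(s^4-s^2+1)$. For $f,g\in V$ put
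\begin{equation}\label{def}
\ip fg=\frac m{|X|}\sum_{x\in X}f(x)g(x),\qquad
f*g=A(fg)-(s^2+s-1)fg-\frac1s\ip fg\mathbf 1,
\end{equation}
where $fg$ is the pointwise product. We will see that $f*g\in V$. Up to a scalar, $*$ is the Norton product of \cite{CGS}. Write $R_f$ for the operator $g\mapsto f*g$, and $f\otimes g$ for the operator $h\mapsto\ip ghf$.

\begin{thm}\label{main}
For every generalized hexagon of order $(s,s^3)$ with $s\geq2$, the following hold.
\begin{enumerate}[(a)]
\item For all $f\in V$,
\[
\sum_{x\in X}f(x)^4=\frac{3(s+1)}{s^3}\bigl(\|f*f\|^2+s\|f\|^4\bigr).
\]
\item Let $p_1,\dots,p_4$ be neighbours of a point $x$, lying on four different lines through $x$. Then exactly $s^5$ points are at distance $3$ from $x$ and at distance $2$ from every $p_i$. Thus the points opposite $x$ form an orthogonal array of strength $4$, with $s^9$ rows, $s^3+1$ columns and $s$ symbols.
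\item For all $a,b,c,d\in V$,
\begin{align*}
\tr(R_aR_bR_cR_d)={}&s(s-1)\bigl(\ip{a*b}{c*d}+\ip{a*d}{b*c}\bigr)-(s+1)\ip{a*c}{b*d}\\
&+s^3\bigl(\ip ab\ip cd+\ip ad\ip bc\bigr)-s(s+1)\ip ac\ip bd.
\end{align*}
\item The skew operators $R_fR_g-R_gR_f+s(f\otimes g-g\otimes f)$, for $f,g\in V$, span a space of dimension
\[
\tfrac12s^3(s-1)^2(s^4-s^2+1).
\]
\item If $s\geq3$, then the automorphism group of the algebra $(V,*)$ is finite. It contains the collineation group of the hexagon.
\end{enumerate}
\end{thm}

\noindent{\bf Remark:} For $s=2$, the algebra $V$ is the traceless part of the Albert algebra, (c) is the square relation for $F_4$ (see \cite{Cv,GSZ}), and the number in (d) is $52$. For a prime power $s$, the number in (d) is the degree of a cuspidal unipotent character of ${}^3D_4(s)$ \cite[Section 13.9]{Carter}. The eigenvalue multiplicities of the hexagon give only degrees from the principal series. Part (d) produces a cuspidal degree from the incidence axioms, without a group.

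\medskip
\noindent{\bf Remark:} Theorem \ref{main} falls short of a classification. We do not prove that every extremal hexagon is classical, or that $s$ is a prime power. Our argument determines the joint distribution of any four columns of the array in (b), but it does not do so for five columns.

\medskip
Two ingredients of the proof have precedents. Positivity for tensors built from the vertices and edges of a Euclidean representation was used for strongly regular graphs by Bondarenko, Prymak and Radchenko \cite{BPR}. Recovering a fourth-order trace from its partial symmetrizations is familiar from the diagrammatic treatment of $F_4$ \cite{Cv,GSZ}. The new point is that one quartic form has norm exactly zero for every $s$.

Sections \ref{comb} and \ref{lin} collect the combinatorial and linear algebraic preliminaries. We prove the quartic identity in Section \ref{quartic}, and apply it to orthogonal arrays in Section \ref{oa} and to the algebra in Section \ref{trace}. The proof of Theorem \ref{main} is assembled in Section \ref{proof}. Section \ref{array} is independent of the rest, and removes the one undecided array from the list in \cite{KYLCM}.

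\section{Combinatorial preliminaries}\label{comb}

A \emph{generalized hexagon of order $(s,t)$} is a point-line geometry with $s+1$ points on each line and $t+1$ lines on each point, whose incidence graph has diameter $6$ and girth $12$. We measure distances $d(x,y)$ in the point graph, and call points at distance $3$ \emph{opposite}. The point graph is distance-regular with intersection array $\{s(t+1),st,st;1,1,t+1\}$. For these facts and the following lemma, see \cite[Section 6.5]{BCN} or \cite[Chapter 1]{VM}.

\begin{lem}\label{count}
Let $L$ be a line. Every point $y$ has a unique nearest point $\pi_L(y)$ on $L$. We have $d(y,L)\leq2$, and the other points of $L$ are at distance $d(y,L)+1$ from $y$. Moreover:
\begin{enumerate}[(i)]
\item For $p\in L$ and $i=0,1,2$, there are $(st)^i$ points $y$ with $\pi_L(y)=p$ and $d(y,L)=i$.
\item For $p\in L$ and $i=0,1$, there are $t(st)^i$ lines having one point at distance $i$ from $L$ and $s$ points at distance $i+1$ from $L$, all of which project to $p$.
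\item There are $s^2t^3$ further lines $K\neq L$. All their points are at distance $2$ from $L$, and $\pi_L$ maps each such $K$ bijectively onto $L$.
\end{enumerate}
\end{lem}

Until the end of Section \ref{proof} we assume $t=s^3$ and $s\geq2$. We write
\[
\Phi_3=s^2+s+1,\qquad \Phi_6=s^2-s+1,\qquad \theta=s^2+s-1 .
\]
The number of points is $v=(s+1)\Phi_3\Phi_6(s^4-s^2+1)$, and the number of lines is $v(t+1)/(s+1)$.

\section{Linear algebraic preliminaries}\label{lin}

If $N$ is the point-line incidence matrix, then $NN^\top=A+(t+1)I$. Hence $V$ is the eigenspace of $A$ for the eigenvalue $-(t+1)$. For $x\in X$ let
\[
e_x(y)=(-1/s)^{d(x,y)} .
\]
By Lemma \ref{count}, $e_x\in V$. Put
\[
\nu=\sum_{y\in X}e_x(y)^2=\frac{(s+1)\Phi_3\Phi_6}{s}.
\]
By \cite[Section 4.1]{BCN}, the orthogonal projection $E$ onto $V$ has entries $e_x(y)/\nu$, and $m=\dim V=v/\nu$. With the inner product \eqref{def} we therefore have
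\[
\ip f{e_x}=f(x),\qquad f=\frac1\nu\sum_xf(x)e_x,\qquad \sum_xf(x)=0\qquad(f\in V).
\]
We fix an orthonormal basis $b_1,\dots,b_m$ of $V$.

For a line $L$, let $V_L$ be the span of the $e_p$ with $p\in L$, and let $P_L$ be the orthogonal projection onto $V_L$.

\begin{lem}\label{line}
The space $V_L$ has dimension $s$. It consists of the functions
\[
\tilde a(y)=(-1/s)^{d(y,L)}\,a(\pi_L(y)),
\]
where $a:L\to\RR$ has sum zero. For every $f\in V$ we have
\[
\sum_{p\in L}f(p)^2=\frac{s+1}{s}\,\|P_Lf\|^2 .
\]
\end{lem}

\begin{proof}
Lemma \ref{count} gives $\sum_{p\in L}e_p=0$ and $\tilde a=\frac s{s+1}\sum_{p\in L}a(p)e_p$. Since $\tilde a$ restricts to $a$ on $L$, the first two assertions follow, and $\|\tilde a\|^2=\frac s{s+1}\sum_p a(p)^2$. If $a$ is the restriction of $f$ to $L$, then $f-\tilde a$ vanishes on $L$, so it is orthogonal to $V_L$. Thus $P_Lf=\tilde a$.
\end{proof}

For $x\in L$ let $W_{x,L}=\{\tilde a: a(x)=0\}$, so that $V_L=\RR e_x\oplus W_{x,L}$ is an orthogonal decomposition. Functions in $W_{x,L}$ vanish on the other lines through $x$. Hence
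\[
U_x=\bigoplus_{L\ni x}W_{x,L}
\]
is an orthogonal direct sum.

The next lemma is the known $Q$-polynomial property, in the form that we need.

\begin{lem}\label{product}
For $f,g,h\in V$ we have $f*g\in V$ and
\begin{equation}\label{cubic}
\ip{f*g}h=-\frac{s\Phi_3}{\nu}\sum_xf(x)g(x)h(x).
\end{equation}
In particular, every $R_f$ is symmetric.
\end{lem}

\begin{proof}
By the intersection array, the values of $(A-\theta I)e_x^2$ at distances $0,1,2,3$ from $x$ are
\[
1-s+\frac1s,\qquad 1,\qquad \frac1{s^2},\qquad \frac{\theta}{s^3}.
\]
This says that $(A-\theta I)e_x^2=(1-s)e_x+\frac1s\mathbf1$.

Let $M$ be the matrix whose columns are the functions $b_ib_j$. Then $MM^\top$ has columns $e_x^2$, and it has the same column space as $M$. So $fg=\sum_x\lambda_xe_x^2$ for some real numbers $\lambda_x$. Summing over $X$ gives $\sum_x\lambda_x=\ip fg$. Therefore $f*g=(1-s)\sum_x\lambda_xe_x\in V$.

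Applying $E$ to the definition of $f*g$ now gives $f*g=-(t+1+\theta)E(fg)$. Since $t+1+\theta=s\Phi_3$, we obtain \eqref{cubic}.
\end{proof}

We abbreviate $R_{e_x}$ to $R_x$.

\begin{lem}\label{peirce}
The operator $R_x$ acts as $1-s$ on $e_x$, as $1$ on $U_x$, and as $-1/s$ on the orthogonal complement of $\RR e_x\oplus U_x$.
\end{lem}

\begin{proof}
Let $Q_x$ be the orthogonal projection onto $U_x$. Summing Lemma \ref{line} over the lines through $x$ gives
\[
\sum_{y\sim x}f(y)^2=\frac{t+1}{s}f(x)^2+\frac{s+1}{s}\|Q_xf\|^2 .
\]
By Lemma \ref{product}, $\ip{R_xf}f=(f*f)(x)$. Hence
\[
\ip{R_xf}f=\Bigl(1-s+\frac1s\Bigr)f(x)^2+\frac{s+1}{s}\|Q_xf\|^2-\frac1s\|f\|^2 ,
\]
and the lemma follows.
\end{proof}

\section{The quartic identity}\label{quartic}

Consider the following three quartic forms on $V$, where $K$ runs over all lines:
\[
S(f)=\sum_K\Bigl(\sum_{p\in K}f(p)^2\Bigr)^2,\qquad T(f)=\sum_xf(x)^4,\qquad G(f)=\|f\|^4 .
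\]
Put $\eta=(s^3+1)/s^2$ and
\[
\Xi=S-\tfrac23s(s+1)^2\,T-(s+1)^2\eta\,G .
\]
We will show that $\Xi$ is orthogonal to each of $S$, $T$ and $G$, and hence is zero.

\begin{lem}\label{vanish}
The form $\Xi$ vanishes on $V_L$ for every line $L$.
\end{lem}

\begin{proof}
Let $f=\tilde a\in V_L$, and put $\sigma_j=\sum_{p\in L}a(p)^j$. By Lemma \ref{count}(i),
\[
T(f)=\sigma_4\sum_{i=0}^2(st)^is^{-4i}=3\sigma_4 .
\]
We compute $S(f)$ one type of line at a time. The line $L$ contributes $\sigma_2^2$. On a line described in Lemma \ref{count}(ii), the sum of $f^2$ is $s^{-2i}(1+1/s)a(p)^2$. So for each $i=0,1$ these lines contribute
\[
t(st)^is^{-4i}(1+1/s)^2\sigma_4=s(s+1)^2\sigma_4 .
\]
The lines in Lemma \ref{count}(iii) contribute $s^2t^3s^{-8}\sigma_2^2=s^3\sigma_2^2$. Thus
\[
S(f)=2s(s+1)^2\sigma_4+(s^3+1)\sigma_2^2 .
\]
Finally, $G(f)=s^2\sigma_2^2/(s+1)^2$ by Lemma \ref{line}. Substituting these three values gives $\Xi(f)=0$.
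\end{proof}

\begin{lem}\label{gauss}
If $f$ is a standard Gaussian vector in $V$, then $\EE\,\Xi(f)=0$.
\end{lem}

\begin{proof}
Each $f(x)$ is a standard Gaussian variable, so $\EE T=3v$. For an orthogonal projection $P$ of rank $r$ we have $\EE\|Pf\|^4=r(r+2)$. Hence $\EE G=m(m+2)$, and Lemma \ref{line} gives
\[
\EE S=\frac{v(t+1)}{s+1}\Bigl(\frac{s+1}{s}\Bigr)^2s(s+2)=\frac{v(s+1)^2}{s}\,\Phi_6(s+2).
\]
Now $\eta m=v/(s\Phi_3)$ and $m+2=\Phi_3(s^3-s^2-s+2)$. It follows that
\[
\EE\,\Xi=\frac{v(s+1)^2}{s}\Bigl(\Phi_6(s+2)-2s^2-(s^3-s^2-s+2)\Bigr)=0 .\qedhere
\]
\end{proof}

\begin{prop}\label{identity}
For all $f\in V$ we have $T(f)=\frac{3(s+1)}{s^3}\bigl(\|f*f\|^2+s\|f\|^4\bigr)$.
\end{prop}

\begin{proof}
Identify quartic forms with symmetric tensors in $V^{\otimes4}$, equipped with the induced inner product. Then $T=\sum_xe_x^{\otimes4}$, and $S$ is the symmetrization of
\[
\sum_K\ \sum_{p,q\in K}e_p\otimes e_p\otimes e_q\otimes e_q .
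\]
Both lie in the sum of the spaces $V_K^{\otimes4}$. By Lemma \ref{vanish} and polarization, $\Xi$ is orthogonal to each of these spaces. By Lemma \ref{gauss} we also have
\[
\ip\Xi G=\sum_{i,j}\Xi(b_i,b_i,b_j,b_j)=\tfrac13\EE\,\Xi(f)=0 .
\]
Since $\Xi$ is a linear combination of $S$, $T$ and $G$, we conclude that $\Xi=0$.

We next compute $S$ in a second way. We have $S(f)=\|N^\top f^2\|_2^2$, where $\|\cdot\|_2$ is the usual Euclidean norm. By \eqref{def},
\[
NN^\top f^2=s\Phi_3f^2+f*f+\tfrac1s\|f\|^2\mathbf1 .
\]
Multiply by $f^2$ and sum over $X$. Using \eqref{cubic} and $\nu=s\Phi_3\eta$, we find
\[
S(f)=s\Phi_3T(f)-\eta\|f*f\|^2+\Phi_3\eta\,G(f).
\]
We have $3\Phi_3-2(s+1)^2=\Phi_6$ and $(s+1)^2-\Phi_3=s$. So the equation $\Xi=0$ becomes
\[
\tfrac13s\Phi_6\,T(f)=\eta\bigl(\|f*f\|^2+sG(f)\bigr).
\]
As $\eta=(s+1)\Phi_6/s^2$, this is the required identity.
\end{proof}

For $f_1,\dots,f_4\in V$ and $\{j,k,l\}=\{2,3,4\}$, put
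\[
h_j=\ip{f_1*f_j}{f_k*f_l},\qquad g_j=\ip{f_1}{f_j}\ip{f_k}{f_l}.
\]
Polarizing Proposition \ref{identity} gives the following.

\begin{cor}\label{polar}
For all $f_1,\dots,f_4\in V$,
\[
\sum_xf_1(x)f_2(x)f_3(x)f_4(x)=\frac{s+1}{s^3}\sum_{j=2}^4(h_j+sg_j).
\]
\end{cor}

\section{Orthogonal arrays of strength four}\label{oa}

Fix a point $x$, and let $\Omega$ be the set of the $s^3t^2=s^9$ points opposite $x$. Form an array with a row for each $z\in\Omega$ and a column for each line $L$ through $x$, with entry $\pi_L(z)\in L\setminus\{x\}$. Repeated rows are allowed.

\begin{lem}\label{zero}
Let $L_1,L_2$ be distinct lines through $x$, and let $f_i\in W_{x,L_i}$. Then $f_1f_2$ vanishes outside $\Omega$, and $f_1*f_2=0$.
\end{lem}

\begin{proof}
If $d(x,y)\leq2$, then $\pi_{L_i}(y)=x$ unless the unique geodesic from $x$ to $y$ begins along $L_i$. Since $f_i(y)=0$ whenever $\pi_{L_i}(y)=x$, the first assertion follows.

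The same observation shows that, for $p\in L_1\setminus\{x\}$, the function $f_2$ vanishes at $p$ and at all neighbours of $p$. So $f_2$ is orthogonal to $\RR e_p\oplus U_p$, and $R_pf_2=-f_2/s$ by Lemma \ref{peirce}. Now $f_1$ is a linear combination of these $e_p$ whose coefficients sum to zero. Hence $f_1*f_2=0$.
\end{proof}

\begin{prop}\label{strength}
Let $L_1,\dots,L_4$ be distinct lines through $x$, and let $p_i\in L_i\setminus\{x\}$. Then exactly $s^5$ points $z\in\Omega$ satisfy $\pi_{L_i}(z)=p_i$ for $i=1,\dots,4$.
\end{prop}

\begin{proof}
Define $a_i:L_i\to\RR$ by $a_i(x)=0$, $a_i(p_i)=1-1/s$, and $a_i=-1/s$ elsewhere. Put $f_i=\tilde a_i\in W_{x,L_i}$. The required number is
\begin{equation}\label{expand}
\sum_{z\in\Omega}\ \prod_{i=1}^4\Bigl(\frac1s+s^2f_i(z)\Bigr).
\end{equation}
We claim that each nonempty product of distinct $f_i$ sums to zero over $\Omega$. For one factor, this follows from Lemma \ref{count}(i). For two or more factors we may sum over all of $X$, by Lemma \ref{zero}. Moreover, $\ip{f_i}{f_j}=0$ and $f_i*f_j=0$ for $i\neq j$. The claim therefore follows from orthogonality for two factors, from \eqref{cubic} for three factors, and from Corollary \ref{polar} for four factors. So \eqref{expand} equals $s^9/s^4=s^5$.
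\end{proof}

\section{Traces and skew operators}\label{trace}

Give $\operatorname{End}(V)$ the inner product $(Y,Z)=\tr(YZ^\top)$, and define
\[
H(Z)=\sum_{i=1}^mR_{b_i}ZR_{b_i}.
\]
The map $H$ is self-adjoint, and it preserves both the symmetric and the skew operators. Since $R_{b_i}f=R_fb_i$, we have
\begin{equation}\label{Hfg}
H(f\otimes g)=R_fR_g .
\end{equation}
Put $X_x=e_x\otimes e_x$ and $\gamma=s^2-s-1$. By Section \ref{lin},
\begin{equation}\label{IR}
I=\frac1\nu\sum_xX_x,\qquad R_f=-\frac{s\Phi_3}{\nu}\sum_xf(x)X_x .
\end{equation}
In particular, $\tr R_f=0$. Lemma \ref{peirce} gives
\begin{equation}\label{HX}
H(X_x)=R_x^2=\gamma X_x+\Bigl(1-\frac1s\Bigr)R_x+\frac1sI .
\end{equation}

\begin{lem}\label{eig}
Let $\beta=s^4-s$ and $\tau=-s\Phi_6$. Then
\[
H(I)=\beta I,\qquad H(R_f)=\tau R_f,\qquad \tr(R_fR_g)=\beta\ip fg .
\]
\end{lem}

\begin{proof}
Apply \eqref{HX} to the two sums in \eqref{IR}. Since $\sum_xe_x=0$ and $\sum_xf(x)R_x=\nu R_f$, we obtain
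\[
H(I)=(\gamma+m/s)I,\qquad H(R_f)=\bigl(\gamma-(s-1)\Phi_3\bigr)R_f .
\]
These scalars are $\beta$ and $\tau$. Finally, $\tr(R_fR_g)=\sum_i\ip{R_{b_i}f}{R_{b_i}g}=\ip f{H(I)g}$.
\end{proof}

\begin{lem}\label{sym}
For $Z=f\otimes g+g\otimes f$ we have
\[
(H-\gamma)(H+s)Z=2s^3\ip fgI+2s(s-1)R_{f*g}.
\]
\end{lem}

\begin{proof}
Let $\mathcal X$ be the span of the operators $X_x$, and let $\mathcal Y$ be the span of $I$ and the operators $R_f$. By \eqref{IR}, $\mathcal Y\subseteq\mathcal X$. With $f_1=f_2=f$, Corollary \ref{polar} reads
\[
\sum_xf(x)^2X_x=\frac{s+1}{s^3}\Bigl(R_{f*f}+s\|f\|^2I+2(H+s)(f\otimes f)\Bigr).
\]
So $H+s$ maps the symmetric operators into $\mathcal X$. By \eqref{HX}, $H-\gamma$ maps $\mathcal X$ into $\mathcal Y$. Therefore $(H-\gamma)(H+s)$, being self-adjoint, annihilates every symmetric operator orthogonal to $\mathcal Y$.

By Lemma \ref{eig}, the orthogonal projection of $Z$ onto $\mathcal Y$ is
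\[
\frac{2\ip fg}{m}I+\frac2\beta R_{f*g}.
\]
The result now follows from Lemma \ref{eig} and the identities
\[
(\beta-\gamma)(\beta+s)=s^3m,\qquad(\tau-\gamma)(\tau+s)=s(s-1)\beta .\qedhere
\]
\end{proof}

For $f_1,\dots,f_4\in V$ and $\{j,k,l\}=\{2,3,4\}$, put
\[
q_j=\tr(R_{f_1}R_{f_k}R_{f_j}R_{f_l}).
\]
This is well defined, because the trace of a product of symmetric operators is unchanged by cyclic shifts and by reversal.

\begin{prop}\label{square}
For $\{j,k,l\}=\{2,3,4\}$ we have
\[
q_j=s(s-1)(h_k+h_l)-(s+1)h_j+s^3(g_k+g_l)-s(s+1)g_j .
\]
\end{prop}

\begin{proof}
By \eqref{Hfg} and the self-adjointness of $H$,
\begin{equation}\label{pair}
\bigl(H^r(f_1\otimes f_2),\,f_4\otimes f_3\bigr)=g_4,\ h_4,\ q_3\qquad\text{for }r=0,1,2\text{ respectively}.
\end{equation}
With $f_2\otimes f_1$ in place of $f_1\otimes f_2$, the three values are $g_3$, $h_3$ and $q_4$. Take $f=f_1$ and $g=f_2$ in Lemma \ref{sym}, and pair the result with $f_4\otimes f_3$. This gives
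\[
q_3+q_4=(\gamma-s)(h_3+h_4)+s\gamma(g_3+g_4)+2s(s-1)h_2+2s^3g_2 .
\]
The same formula holds after any permutation of the indices $2,3,4$. Substitute these three formulas into
\[
2q_j=(q_j+q_k)+(q_j+q_l)-(q_k+q_l).
\]
The coefficients of $h_k$ and $h_l$ in $q_j$ are then $s(s-1)$, and those of $g_k$ and $g_l$ are $s^3$. The coefficient of $h_j$ is $\gamma-s-s(s-1)=-(s+1)$, and that of $g_j$ is $s\gamma-s^3=-s(s+1)$.
\end{proof}

\begin{prop}\label{skew}
On the skew operators we have $(H-\Phi_3)(H+s)=0$. There the eigenvalue $\Phi_3$ has multiplicity $\frac12s^2(s-1)^2m$.
\end{prop}

\begin{proof}
Proposition \ref{square} gives
\[
q_3-q_4=(s^2+1)(h_4-h_3)+s\Phi_3(g_4-g_3).
\]
By \eqref{pair}, this says that $H^2=(s^2+1)H+s\Phi_3$ on $f_1\otimes f_2-f_2\otimes f_1$. This proves the first assertion.

By Lemma \ref{eig}, the trace of $H$ on the skew operators is
\[
\frac12\sum_i\Bigl((\tr R_{b_i})^2-\tr R_{b_i}^2\Bigr)=-\frac{m\beta}{2}.
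\]
Let $n$ be the multiplicity of $\Phi_3$. Since $\Phi_3+s=(s+1)^2$, taking the trace of $H+s$ gives
\[
(s+1)^2n=s\binom m2-\frac{m\beta}2=\frac{sm}{2}(m-s^3)=\frac{s^2m}{2}(s^2-1)^2 .\qedhere
\]
\end{proof}

\begin{cor}\label{finite}
If $s\geq3$, then $(V,*)$ has only finitely many automorphisms.
\end{cor}

\begin{proof}
Automorphisms preserve $\tr(R_fR_g)=\beta\ip fg$, so they form a compact subgroup of the orthogonal group of $V$. Its Lie algebra consists of skew operators $D$ satisfying $DR_f-R_fD=R_{Df}$ for all $f$. For such a $D$, Lemma \ref{eig} and \eqref{Hfg} give
\[
H(D)-\beta D=\sum_iR_{b_i}R_{Db_i}=H(D^\top)=-H(D).
\]
So $H(D)=\frac12s(s-1)\Phi_3D$. For $s\geq3$ this scalar exceeds $\Phi_3$, and Proposition \ref{skew} forces $D=0$. A compact Lie group of dimension zero is finite.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

\begin{proof}
Part (a) is Proposition \ref{identity}. A point $z$ opposite $x$ is at distance $2$ from $p_i\in L_i$ exactly when $\pi_{L_i}(z)=p_i$, so (b) is Proposition \ref{strength}. Part (c) is Proposition \ref{square} with $j=3$.

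By \eqref{Hfg}, the operators in (d) are the operators $(H+s)(f\otimes g-g\otimes f)$. By Proposition \ref{skew}, they span the $\Phi_3$-eigenspace of $H$ on the skew operators, and this has the stated dimension.

Collineations preserve \eqref{def}, and they act faithfully on $V$ because the vectors $e_x$ are distinct. Together with Corollary \ref{finite}, this proves (e).
\end{proof}

\section{The array $\{18,12,1;1,2,18\}$}\label{array}

The list in \cite[Theorem 1.1]{KYLCM} contains one intersection array for which the existence of a non-geometric graph was left open. A local argument removes it.

\begin{prop}
Every distance-regular graph with intersection array $\{18,12,1;1,2,18\}$ is geometric.
\end{prop}

\begin{proof}
A local graph $\Delta$ has $18$ vertices and valency $5$. Since $c_2=2$, two nonadjacent vertices of $\Delta$ have at most one common neighbour in $\Delta$. So the neighbours in $\Delta$ of a vertex $y$ form a disjoint union of cliques. Their sizes $n_i$ sum to $5$, and we call this partition the \emph{type} of $y$. Exactly $\sum_in_i(5-n_i)$ vertices of $\Delta$ are at distance $2$ from $y$. This number is at most $12$, so the type is $(5)$, $(4,1)$ or $(3,2)$. These partitions have no part in common, so adjacent vertices have the same type.

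Suppose that the type $(3,2)$ occurs. Then $\Delta$ is connected, because $1+5+12=18$. So every vertex lies in exactly one maximal clique of size $4$, which is impossible for $18$ vertices.

Suppose that the type $(4,1)$ occurs, and take a maximal clique of size $5$. Its vertices have five outside neighbours, which are distinct and pairwise nonadjacent. These lie in five further cliques of size $5$, and all six cliques are disjoint. This requires at least $30$ vertices, a contradiction.

Hence $\Delta$ is a disjoint union of three cliques of size $6$, and every edge of the graph lies in a unique clique of size $7$. The smallest eigenvalue is $-3$, so these are Delsarte cliques.
\end{proof}

\end{document}
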